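\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand\CC{\mathbb{C}}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\de\delta
\newcommand\ka\kappa
\newcommand\De\Delta
\newcommand\Ga\Gamma
\newcommand\iy\infty
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\qhyp}[5]{\,\mbox{}_{#1}\phi_{#2}\left(
  \genfrac{}{}{0pt}{}{#3}{#4};#5\right)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}
\newcommand\Proof{\smallskip\noindent{\bf Proof}\quad}
\newcommand\Proofof[1]{\smallskip\noindent{\bf Proof of #1}\quad}

\begin{document}
\title{A direct proof of the structure relation\\
for Askey-Wilson polynomials}
\author{Claude}
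\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koornwinder's structure relation for Askey-Wilson polynomials, with its
explicit coefficients, is proved directly from the defining
${}_4\phi_3$ series. The relation says that a certain expression does not
change when two pairs of numerator parameters are exchanged. This becomes
visible after one has used that the four residues of a rational function
add up to zero. Skew symmetry of the operator is obtained, for all
admissible parameters, by a reflection of the integration variable.
The earlier proofs start from the orthogonality relation with its explicit
norms, or from the $q$-difference equation and the explicit recurrence
relation. None of these is needed here, nor is any summation or
transformation formula.
\end{abstract}

\section{Introduction}
If $p_n$ is a Jacobi, Laguerre or Hermite polynomial then $p_n'$, multiplied
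by a suitable polynomial independent of $n$, lies in the span of
$p_{n+1}$, $p_n$ and $p_{n-1}$. A formula of this kind is called a
{\em structure relation}. Al-Salam \& Chihara \cite{AC} showed that it
singles out these three families among all orthogonal polynomials.

For the Askey-Wilson polynomials $p_n$ with parameters $a,b,c,d$
(see \eqref{eq:AW}) such a relation is implicit in Zhedanov \cite{Z}, and
related lowering and raising operators are due to Bangerezako \cite{B}.
The explicit relation is the main result of Koornwinder \cite{K}. Put
\begin{equation}
\begin{split}
(Lf)[z]&:=\frac{v(z)\,f[qz]-v(z^{-1})\,f[q^{-1}z]}{z-z^{-1}}\,,\\
v(z)&:=z^{-2}(1-az)(1-bz)(1-cz)(1-dz).
\end{split}
\label{eq:L}
\end{equation}
He proved that $L$ raises the degree by one, that it is skew symmetric for
the Askey-Wilson inner product, and that
\begin{equation}
Lp_n=a_np_{n+1}+c_np_{n-1},
\label{eq:struct}
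\end{equation}
where
\begin{equation}
\begin{split}
a_n&=-\,\frac{1-abcdq^{n-1}}{q^n(1-abcdq^{2n-1})}\,,\\
c_n&=\frac{(q^n,abq^{n-1},acq^{n-1},adq^{n-1},
bcq^{n-1},bdq^{n-1},cdq^{n-1};q)_1}{q^{n-1}(1-abcdq^{2n-1})}\,.
\end{split}
\label{eq:coeff}
\end{equation}

Two proofs are given in \cite[\S4]{K}. The first combines the skew symmetry
with the orthogonality relation and the explicit quadratic norms $h_n$.
The second writes $L$ as the commutator of multiplication by $x$ with the
second order $q$-difference operator $D$ of Askey and Wilson \cite{AW},
and then applies the $q$-difference equation and the explicit three-term
recurrence relation. Sahi \cite[\S2]{S} independently used this second idea
for lowering and raising operators. Both arguments are brief once those
classical formulas are granted. But the formulas carry the real work:
the product of seven factors in $c_n$ is imported from $h_n/h_{n-1}$ or
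from the recurrence relation.

The shortest way I know to complete either argument from the definition is
the following. Compute the action of $D$ on the basis $(az,a/z;q)_k$, and
deduce the $q$-difference equation. Convert this equation into the recurrence
relation by the duality between degree and variable (see for instance
\cite[\S7]{Ke}). Verify that $L$ is the commutator, and apply the two
equations. Finally prove that $D$ is symmetric.

The proof of \eqref{eq:struct} in the present paper consists of one
computation, comparable to just the first of these steps, followed by a
substitution of parameters. The operator $D$ does not occur. The point is
that the two sides of \eqref{eq:struct} are the same operation on a balanced
${}_4\phi_3$, performed on two complementary pairs of numerator parameters.
So it suffices to compute one side and to notice that the answer is symmetric
in the two pairs.

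Several ingredients have precedents. The exchange of the two pairs is the
well-known Askey-Wilson duality, see \cite[\S2.3]{KM}. That
\eqref{eq:struct} has a form in which $n$ and $x$ play similar roles was
observed, as a consequence of the commutator formula, in
\cite[Remark~2.6]{K}. Working term by term is a standard way to prove
contiguous relations; see \cite[\S5.3]{BKS} for a different four-term
relation for ${}_4\phi_3$ series. Summing the residues of a rational function
is classical too. For the skew symmetry I only streamline the contour shift
of \cite[\S4]{K}, by means of a reflection $z\mapsto 1/(qz)$ which is also
used in \cite[\S6]{KS}. What I have not found in the literature is the direct
proof of Proposition \ref{th:general}.

That proposition, a relation for terminating balanced ${}_4\phi_3$ series,
is the subject of \S\ref{sec:general}. Koornwinder's theorem is stated in
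full and proved in \S\ref{sec:AW}. These two sections quote no result about
special functions. In \S\ref{sec:orth}, which is not part of the proof, the
orthogonality and the ratios of the norms are recovered as consequences.

\bigskip\noindent
{\bf Conventions}\\
We fix $0<q<1$ and put $Q:=\{1,q^{-1},q^{-2},\ldots\}$. As in \cite{GR},
$(a;q)_k:=\prod_{j=0}^{k-1}(1-aq^j)$, and $(a_1,\ldots,a_r;q)_k$ is the
product of the $(a_i;q)_k$. A Laurent polynomial $f[z]$ is {\em symmetric} if
$f[z]=f[z^{-1}]$. It is then a polynomial in $x=\frac12(z+z^{-1})$.

\section{The structure relation for balanced series}
\label{sec:general}
Fix $A,B,C\in\CC\setminus Q$ and write
\begin{align}
\Phi(\al,\be,\ga,\de)&:=\qhyp43{\al,\be,\ga,\de}{A,B,C}{q,q}
=\sum_{k=0}^\iy\frac{(\al,\be,\ga,\de;q)_k}{(q,A,B,C;q)_k}\,q^k,
\label{eq:Phi}\\
M(\al,\be)&:=\frac{(1-\al)(\be-A)(\be-B)(\be-C)}{\be(\al-\be)}\,.
\label{eq:M}
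\end{align}

\begin{proposition}
\label{th:general}
Let $\al\ne\be$ and $\ga\ne\de$ be nonzero complex numbers, at least one of
the four belonging to $Q$, such that the balancing condition
$ABC=q\al\be\ga\de$ holds. Then
\begin{multline}
M(\al,\be)\,\Phi(q\al,\be/q,\ga,\de)+M(\be,\al)\,\Phi(\al/q,q\be,\ga,\de)\\
=M(\ga,\de)\,\Phi(\al,\be,q\ga,\de/q)+M(\de,\ga)\,\Phi(\al,\be,\ga/q,q\de).
\label{eq:general}
\end{multline}
\end{proposition}

\Proof
Let $t_k$ be the $k$-th term of \eqref{eq:Phi}, with $t_{-1}:=0$, and let
$\ell_k$ be the $k$-th term of the left-hand side of \eqref{eq:general}.
Put
\begin{gather*}
P(u):=(u-q)(u-A)(u-B)(u-C),\\
\xi(u):=(u-\al)(u-\be),\qquad \eta(u):=(u-\ga)(u-\de),
\end{gather*}
and let $P_k,\xi_k,\eta_k$ be their values at $u=q^{-k}$. The ratio of
consecutive terms of \eqref{eq:Phi} gives
\begin{equation}
P_{k-1}\,t_k=q\,\xi_{k-1}\eta_{k-1}\,t_{k-1}\qquad(k\ge0),
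\label{eq:ratio}
\end{equation}
where both sides vanish for $k=0$.

Fix $k$, put $y:=q^{-k}$, and assume for the moment that
$\al,\be\notin\{y,qy\}$. Consider
\[
\rho(u):=\frac{P(u)-q^2\,\xi(u)\,\eta(u/q)}{u\,\xi(u)\,(u-y)(u-qy)}\,.
\]
The numerator is the difference of two monic quartics which, by the balancing
condition, have the same constant term. Hence $\rho$ is regular at $0$ and is
$O(u^{-2})$ at infinity. So its residues at $\al,\be,y,qy$ add up to zero.

The residues at $\al$ and $\be$ produce $\ell_k$. Indeed,
\[
(1-\al)\,(q\al,\be/q;q)_k=(\al,\be;q)_k\,\frac{(y-\al)(\be-q)}{\be-qy}\,,
\]
so the $k$-th term of $M(\al,\be)\,\Phi(q\al,\be/q,\ga,\de)$ equals
\[
t_k\,\frac{(y-\al)\,P(\be)}{\be(\al-\be)(\be-qy)}
=t_k\,\xi_k\Res_{u=\be}\rho(u),
\]
and the same holds with $\al$ and $\be$ interchanged. Therefore $\ell_k$ is
$-t_k\xi_k$ times the sum of the other two residues, which are
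\[
\Res_{u=y}\rho(u)=\frac{P_k-q^2\xi_k\eta_{k+1}}{(1-q)\,y^2\,\xi_k}\,,\qquad
\Res_{u=qy}\rho(u)=
\frac{q^2\xi_{k-1}\eta_k-P_{k-1}}{q(1-q)\,y^2\,\xi_{k-1}}\,.
\]
By \eqref{eq:ratio} this reads
\begin{equation}
(1-q)\,\ell_k=q^{2k}\,t_k\bigl(q^2\xi_k\eta_{k+1}-q\,\xi_k\eta_k-P_k\bigr)
+q^{2k}\,t_{k-1}\,\xi_k\eta_{k-1}.
\label{eq:term}
\end{equation}
If $\al$ is varied with $\al\be$ kept fixed, our temporary assumption
excludes only finitely many values. So it can be dropped from \eqref{eq:term}
by continuity.

Since one of $\al,\be,\ga,\de$ is in $Q$, only finitely many $t_k$ are
nonzero. Sum \eqref{eq:term} over $k$, and shift the index in the last term:
\begin{equation}
(1-q)\sum_{k\ge0}\ell_k=\sum_{k\ge0}q^{2k}\,t_k
\bigl(q^2(\xi_k\eta_{k+1}+\xi_{k+1}\eta_k)-q\,\xi_k\eta_k-P_k\bigr).
\label{eq:sym}
\end{equation}
Exchanging $(\al,\be)$ with $(\ga,\de)$ preserves the hypotheses, fixes $t_k$
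and $P_k$, and interchanges $\xi$ with $\eta$. So it does not change the
right-hand side of \eqref{eq:sym}, and \eqref{eq:general} follows.
\qed

\section{Askey-Wilson polynomials}
\label{sec:AW}
The {\em Askey-Wilson polynomials} \cite{AW} are the symmetric Laurent
polynomials $p_n[z]:=\ka_nR_n[z]$, where
\begin{equation}
\ka_n:=\frac{(ab,ac,ad;q)_n}{a^n}\,,\qquad
R_n[z]:=\qhyp43{az,a/z,q^{-n},abcdq^{n-1}}{ab,ac,ad}{q,q}.
\label{eq:AW}
\end{equation}
The denominators of $R_n$ cancel against $\ka_n$, so $p_n$ is a polynomial in
$b,c,d$ and a Laurent polynomial in $a$. At $a=0$ it is defined as a limit
(see Remark \ref{th:symmetry}). Put $p_{-1}:=0$.

Call $a,b,c,d\in\CC$ {\em admissible} if
\[
a^2,b^2,c^2,d^2,ab,ac,ad,bc,bd,cd\notin Q.
\]
This means that the set $S:=\{aq^k,bq^k,cq^k,dq^k\mid k\ge0\}$ is disjoint
from the set $S^{-1}$ of reciprocals of its nonzero elements. Then choose a
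positively oriented simple closed contour $\Ga$ with $0$ and $S$ inside and
$S^{-1}$ outside. The {\em Askey-Wilson inner product} of two symmetric
Laurent polynomials is the symmetric bilinear form
\begin{equation}
\begin{split}
\lan f,g\ran&:=\frac1{4\pi i}\oint_\Ga
f[z]\,g[z]\,\De(z)\,\De(z^{-1})\,\frac{dz}z\,,\\
\De(z)&:=\frac{(z^2;q)_\iy}{(az,bz,cz,dz;q)_\iy}\,.
\end{split}
\label{eq:inner}
\end{equation}

\begin{theorem}[Koornwinder \cite{K}]
\label{th:main}
Let $a,b,c,d\in\CC$ and let $L$ be given by \eqref{eq:L}.
\begin{itemize}
\item[\rm(a)]
If $f[z]$ is a symmetric Laurent polynomial with highest term $z^n$ then
$Lf$ is a symmetric Laurent polynomial of the form
\[
(Lf)[z]=(abcdq^n-q^{-n})\,z^{n+1}+\mbox{\rm lower powers of $z$}.
\]
So $Lf$ has degree $n+1$ unless $abcd=q^{-2n}$.
\item[\rm(b)]
The structure relation \eqref{eq:struct} holds with the coefficients
\eqref{eq:coeff} whenever these are defined, i.e., for $abcd\ne q^{1-2n}$.
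For $n=0$ it holds without restriction, with $a_0=-1$, $c_0=0$.
\item[\rm(c)]
If $a,b,c,d$ are admissible then $\lan Lf,g\ran=-\lan f,Lg\ran$ for all
symmetric Laurent polynomials $f$ and $g$.
\end{itemize}
\end{theorem}

\Proofof{(a)}
The numerator in \eqref{eq:L} is a Laurent polynomial which changes sign under
$z\mapsto z^{-1}$. So it is divisible by $z-z^{-1}$, and the quotient is
symmetric. The numerator starts with $(abcdq^n-q^{-n})z^{n+2}$.
\qed

\Proofof{(b)}
By continuity we may assume that $abcd\ne0,q^{1-2n}$, that $ab,ac,ad\notin Q$
and that $z^2\ne1$. Apply Proposition \ref{th:general} with
\[
(\al,\be,\ga,\de)=(az,a/z,q^{-n},abcdq^{n-1}),\qquad (A,B,C)=(ab,ac,ad).
\]
The four series in \eqref{eq:general} are then, in this order,
$R_n[qz]$, $R_n[q^{-1}z]$, $R_{n-1}[z]$ and $R_{n+1}[z]$. By \eqref{eq:M}
their coefficients are
\begin{align*}
M(\al,\be)&=\frac{a\,v(z)}{z-z^{-1}}\,,\qquad\qquad
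M(\be,\al)=-\,\frac{a\,v(z^{-1})}{z-z^{-1}}\,,\\
M(\ga,\de)&=\frac{a^2\,(q^n,bcq^{n-1},bdq^{n-1},cdq^{n-1};q)_1}
{q^{n-1}(1-abcdq^{2n-1})}=a\,c_n\,\frac{\ka_{n-1}}{\ka_n}\,,\\
M(\de,\ga)&=-\,\frac{(abcdq^{n-1},abq^n,acq^n,adq^n;q)_1}
{q^n(1-abcdq^{2n-1})}=a\,a_n\,\frac{\ka_{n+1}}{\ka_n}\,.
\end{align*}
(For $n=0$ we have $M(\ga,\de)=0$, and the third term is absent.)
Thus \eqref{eq:general}, multiplied by $\ka_n/a$, is \eqref{eq:struct}.
\qed

\Proofof{(c)}
Put
\[
K_{f,g}(z):=(qz-z^{-1})\,\De(qz)f[qz]\;\De(z^{-1})g[z^{-1}].
\]
From $z^2v(z)\,\De(z)=(1-z^2)(1-qz^2)\,\De(qz)$ we get the first of the
following identities, and the second is evident:
\begin{align}
(Lf)[z]\,g[z]\,\De(z)\De(z^{-1})&=K_{f,g}(z)+K_{f,g}(1/z),
\label{eq:K1}\\
K_{f,g}\bigl(1/(qz)\bigr)&=-K_{g,f}(z).
\label{eq:K2}
\end{align}
The singularities of $K_{f,g}$ lie in $\{0\}\cup S$ and in
$q^{-1}S^{-1}\subset S^{-1}$. The contour $\Ga$ and its images under
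$z\mapsto1/z$ and $z\mapsto1/(qz)$ all have the first of these sets inside and
the second outside. By Cauchy's theorem, $K_{f,g}(z)$, $K_{f,g}(1/z)$ and
$K_{f,g}(1/(qz))$ therefore have the same integral over $\Ga$ with respect to
$dz/z$. So \eqref{eq:K1} and \eqref{eq:K2} give
\[
\lan Lf,g\ran=\frac1{2\pi i}\oint_\Ga K_{f,g}(z)\,\frac{dz}z
=-\,\frac1{2\pi i}\oint_\Ga K_{g,f}(z)\,\frac{dz}z=-\lan Lg,f\ran.
\]
This completes the proof of Theorem \ref{th:main}.
\qed

\begin{remark}
\label{th:symmetry}
For generic parameters, \eqref{eq:struct} determines all $p_n$ recursively from
$p_0=1$. Since $L$, $a_n$ and $c_n$ are symmetric in $a,b,c,d$, so is $p_n$,
a fact usually derived from Sears' transformation. As $p_n$ is a polynomial in
$b$, it is then also a polynomial in $a$. This justifies the definition at
$a=0$. There is no circularity, because for $a\ne0$ the proof of (b) does not
involve that definition.
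\end{remark}

\section{Orthogonality and norms}
\label{sec:orth}
The first proof in \cite{K} starts from the next result, which is due to Askey
and Wilson \cite{AW}. We can now argue in the opposite direction.

\begin{proposition}
Let $a,b,c,d$ be admissible and let $abcd\notin Q$. Then $\lan p_m,p_n\ran=0$
for $m\ne n$, and $h_n:=\lan p_n,p_n\ran$ satisfies
\begin{equation}
h_n=\frac{(q,ab,ac,ad,bc,bd,cd;q)_n}{(1-abcdq^{2n-1})\,(abcd;q)_{n-1}}\,h_0
\qquad(n\ge1).
\label{eq:norm}
\end{equation}
\end{proposition}

\Proof
By continuity assume $abcd\ne0$. Put $\mu_k:=\lan(az,a/z;q)_k,1\ran$.
Theorem \ref{th:main} gives $\lan p_1,1\ran=-\lan L1,1\ran=0$, which is the
case $k=0$ of
\[
(1-abcdq^k)\,\mu_{k+1}=(1-abq^k)(1-acq^k)(1-adq^k)\,\mu_k.
\]
The general case follows on replacing $a$ by $aq^k$, since this multiplies the
weight in \eqref{eq:inner} by $(az,a/z;q)_k$. (Recurrences in the parameters
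are used for a similar purpose by Kalnins \& Miller \cite{KaM}.) Hence
$\mu_k=\mu_0\,(ab,ac,ad;q)_k/(abcd;q)_k$. The $q$-Chu-Vandermonde sum
\cite[(1.5.3)]{GR},
\[
\qhyp21{q^{-n},s}{t}{q,q}=\frac{(t/s;q)_n}{(t;q)_n}\,s^n,
\]
with $s=abcdq^{n-1}$ and $t=abcd$ now shows that $\lan 1,p_n\ran=0$ for
$n\ge1$. By parts (b) and (c) of the theorem,
\begin{equation}
a_m\lan p_{m+1},p_n\ran+c_m\lan p_{m-1},p_n\ran
=-a_n\lan p_m,p_{n+1}\ran-c_n\lan p_m,p_{n-1}\ran.
\label{eq:gram}
\end{equation}
Since $a_m\ne0$, induction on $m$ gives $\lan p_m,p_n\ran=0$ for all $n>m$.
For $n=m+1$ formula \eqref{eq:gram} then becomes $a_mh_{m+1}=-c_{m+1}h_m$,
and this yields \eqref{eq:norm}.
\qed

\begin{remark}
Orthogonality implies a three-term recurrence relation. Eliminating $p_{n+1}$
or $p_{n-1}$ between it and \eqref{eq:struct} gives the lowering and raising
relations of \cite[\S4]{K}. The structure relations in \cite{K} for continuous
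$q$-Jacobi, continuous $q$-ultraspherical, big $q$-Jacobi and Jacobi
polynomials are shown there to be special or limiting cases of
\eqref{eq:struct}. So they too follow from Proposition \ref{th:general}.
\end{remark}

\end{document}
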